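# A short proof of Hutchcroft's theorem on self-avoiding walk on nonunimodular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutchcroft proved that, on a graph with a transitive nonunimodular group of automorphisms, the tilted critical point of self-avoiding walk is continuous in the tilt and strictly increasing on $(-\infty,1/2]$. He deduced that the walk is ballistic, that the critical two-point function decays exponentially, and that the number of $n$-step walks is comparable to $\mu^n$. We give a short proof of these results for his full class of repulsive weights. The main theorem reduces to summing a geometric series over irreducible bridges. The counting bound follows by cutting a walk in two places, with no differential inequality or Tauberian argument. The same two cuts show that the number of walks is asymptotic to $A\mu^n$.

## 1. Introduction

### Setting

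Let $G=(V,E)$ be a connected, locally finite graph with root $o$, and let $\Gamma\subseteq\operatorname{Aut}(G)$ be a transitive subgroup. Its modular function is $\Delta(u,v)=|\operatorname{Stab}_v u|/|\operatorname{Stab}_u v|$. We assume that $\Gamma$ is *nonunimodular*, meaning $\Delta\not\equiv1$.

We use the following standard facts [9, Chapter 8]. The function $\Delta$ is $\Gamma$-invariant and satisfies $\Delta(u,v)\Delta(v,v')=\Delta(u,v')$. Every $\Gamma$-invariant $F:V^2\to[0,\infty]$ satisfies the mass-transport principle
$$\sum_v F(o,v)=\sum_v F(v,o)\Delta(o,v).$$

Fix a weight $w\ge0$ on finite paths that is *good* in the sense of [4]:

- $w$ is invariant under $\Gamma$ and under reversal of paths.
- $w=1$ on paths of length zero, and $w\ge1$ on paths of length one.
- For every concatenation, $w(\omega\circ\eta)\le w(\omega)w(\eta)$. Equality holds if $\omega(i)\ne\eta(j)$ for all $i<|\omega|$ and $j>0$.

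Self-avoiding walk is the case $w(\omega)=\mathbf 1[\omega\text{ is self-avoiding}]$. Weakly self-avoiding walk is another example.

Write $\omega^+$ for the endpoint of $\omega$. For $\lambda\in\mathbb R$, define
$$Z_n(\lambda)=\sum_{\omega(0)=o,\ |\omega|=n}w(\omega)\Delta(o,\omega^+)^\lambda,\qquad \chi(z,\lambda)=\sum_{n\ge0}Z_n(\lambda)z^n,$$
$$\mu_\lambda=\lim_{n\to\infty} Z_n(\lambda)^{1/n},\qquad z_\lambda=1/\mu_\lambda .$$
Let $\mathbb P_{\lambda,n}$ be the probability measure on paths proportional to the summands of $Z_n(\lambda)$. The two-point function is $g_z(u,v)=\sum_{\omega:u\to v}w(\omega)z^{|\omega|}$. The ordinary, untilted model is $\lambda=0$.

### Results

The main theorem of [4] is the following. The particular bound (1) comes from our proof.

**Theorem 1 (Hutchcroft).** *The map $\lambda\mapsto z_\lambda$ is continuous from $\mathbb R$ to $(0,z_{1/2}]$, and is strictly increasing on $(-\infty,1/2]$. Moreover, for $\lambda\ne1/2$,*
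$$K_\lambda:=\chi(z_\lambda,1/2)\le\mu_\lambda\exp\left(\frac{4}{e^{|\lambda-1/2|\delta}-1}\right),\tag{1}$$
*where $\delta$ is the least positive value of $\log\Delta(u,v)$ over adjacent vertices $u,v$.*

Its consequences for the walk are as follows.

**Theorem 2 (Hutchcroft).** *Let $\lambda\ne1/2$.*

*(a) For all $n\ge0$ and $0\le z<z_\lambda$,*
$$\mu_\lambda^n\le Z_n(\lambda)\le K_\lambda^2\mu_\lambda^n,\qquad \frac{z_\lambda}{z_\lambda-z}\le\chi(z,\lambda)\le\frac{K_\lambda^2z_\lambda}{z_\lambda-z}.$$

*(b) For $0<z<z'<z_{1/2}$, and in particular at the critical point $z=z_0$,*
$$\sum_v g_z(o,v)^2<\infty,\qquad g_z(o,v)\le\chi(z',1/2)\,(z/z')^{d(o,v)}\quad\text{for all }v.$$

*(c) There is $c>0$ such that, for every $n\ge0$, with $\mathbb P_{\lambda,n}$-probability at least $1-e^{-cn}$,*
$$\operatorname{sgn}(\lambda-\tfrac12)\log\Delta(o,\omega^+)\ge cn\qquad\text{and}\qquad d(o,\omega^+)\ge cn.$$

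Our method also gives a sharper statement, which is not in [4] and appears to be new.

**Theorem 3.** *For $\lambda\neq1/2$, the ratio $Z_n(\lambda)/\mu_\lambda^n$ converges to a limit in $[1,K_\lambda^2]$.*

### Previous work

The only earlier proof of Theorems 1 and 2 that I know is Hutchcroft's. For Theorem 1 he constructs two decay rates: $\alpha(z)$ for bridges ending in a slab, and $\beta(z)$ for walks ending in a half-space. Each needs its own approximate multiplicativity lemma and its own one-sided continuity statement. He then proves a tilted form of the Madras–Slade inequality [10, Corollary 3.1.8], uses a further path decomposition to identify the two rates, and inverts the resulting function. For Theorem 2(a) he bounds the bubble diagram, proves and integrates a tilted differential inequality, and extracts coefficients with a Tauberian-type lemma.

Among later results, Lindorfer [8] identified the connective constant with the larger of two bridge constants for integer-valued height functions. Lehner, Lindorfer and Panagiotis [7] proved ballisticity, and sharp asymptotics along residue classes, on quasi-transitive graphs with infinitely many ends whose automorphism group fixes no end. Neither result gives Theorem 1 or 2 for, say, the product $T_k\times\mathbb Z^d$ of a regular tree with a lattice.

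### What is new

1. **Theorem 1 needs no decay rates.** By convexity, it suffices to show $z_\lambda<z_{1/2}$ for $\lambda>1/2$. At $z_\lambda$, irreducible bridges in a given direction have total tilted weight at most $1$. Changing the tilt to $1/2$ makes this weight strictly less than $1$, so the sum over all bridges is a convergent geometric series. This removes the slabs, both multiplicativity lemmas, both continuity arguments and the identification of $\alpha$ with $\beta$.

2. **Counting needs no bubble diagram.** Two cuts replace the differential inequality and the coefficient extraction. They give the constant $K_\lambda^2$ for every $n$, where [4] obtains $e^2K_\lambda^4+o(1)$. On $T_k\times\mathbb Z^d$, where $\delta=\log(k-1)$, we get
$$Z_n(0)\le e^{8/(\sqrt{k-1}-1)}\mu_0^{\,n+2}.$$
For fixed $k$, the explicit prefactor in [4] is exponential in $\mu_0^2$.

Several ingredients are borrowed. The tilt and its symmetry come from [4]. Irreducible bridges are due to Kesten [6]. Comparing their weights at two tilts is how Beaton [1] showed that the critical pulling force on $\mathbb Z^d$ is zero. Lemma 6 is a cruder form of Hutchcroft's tilted Madras–Slade inequality and rests on the Hammersley–Welsh decomposition [3]. As in [8], we use bridges in both directions, since no reflection is available. Viewing a walk as a bridge with two end pieces is familiar from Ornstein–Zernike theory [5].

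Everything we need from these sources is proved below. Beyond the stated properties of $\Delta$, Theorems 1 and 2 use only Fekete's lemma and elementary convexity.

## 2. Height words

We record only the height increments of a path. Let
$$S=\{\log\Delta(u,v):u\sim v\}.$$
This set is finite and symmetric about $0$. It contains a nonzero element because $G$ is connected and $\Delta\not\equiv1$. Its least positive element is $\delta$, and we call its largest element $D$.

A *word* is a finite, possibly empty, sequence $x=x_1\cdots x_n$ of elements of $S$. Its *heights* are $h_i=x_1+\dots+x_i$ for $0\le i\le n$. We write
$$|x|=n,\qquad h(x)=h_n,\qquad \bar x=(-x_n)\cdots(-x_1).$$
The word of a path $\omega$ has letters $\log\Delta(\omega(i-1),\omega(i))$, so its heights are $\log\Delta(\omega(0),\omega(i))$.

Let $N(x)$ be the total $w$-weight of paths from $o$ with word $x$. By transitivity, any other starting vertex gives the same total. For $z>0$, put
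$$p_{z,\lambda}(x)=z^{|x|}e^{\lambda h(x)}N(x),$$
and write $p_{z,\lambda}(\mathcal A)$ for the sum over a set $\mathcal A$ of words. The words of length $n$ have total weight $z^nZ_n(\lambda)$, and all words together have weight $\chi(z,\lambda)$.

**Lemma 4.** *For all words $x$ and $y$:*

*(i) $p_{z,\lambda}(xy)\le p_{z,\lambda}(x)\,p_{z,\lambda}(y)$.*

*(ii) Equality holds in (i) if the heights of $xy$ satisfy $h_i\ne h_j$ whenever $i<|x|<j$.*

*(iii) $p_{z,\lambda}(\bar x)=p_{z,1-\lambda}(x)$.*

*Proof.* A path with word $xy$ is a path with word $x$ followed by a path with word $y$. Summing $w(\omega\circ\eta)\le w(\omega)w(\eta)$ gives (i). Vertices at different heights are distinct, which gives (ii).

For (iii), let $F(u,v)$ be the weight of paths from $u$ to $v$ with word $x$. If $F(v,o)>0$, then $\Delta(o,v)=e^{-h(x)}$. Reversing paths shows that $\sum_vF(v,o)=N(\bar x)$. Mass transport therefore gives $N(x)=e^{-h(x)}N(\bar x)$, which is (iii). ∎

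By (i), $Z_n(\lambda)$ is submultiplicative. By (ii), the word $\delta\delta\cdots\delta$ has $N\ge1$, so $Z_n(\lambda)\ge e^{\lambda\delta n}$. Fekete's lemma shows that $\mu_\lambda\in(0,\infty)$ exists and that $Z_n(\lambda)\ge\mu_\lambda^n$. Hence
$$\chi(z,\lambda)<\infty\iff z<z_\lambda.\tag{2}$$
By (iii), $Z_n(\lambda)=Z_n(1-\lambda)$, so $z_\lambda=z_{1-\lambda}$.

## 3. Proof of Theorem 1

A word $x$ is *positive* if $h_i>0$ for $1\le i\le|x|$. It is an *up-bridge* if $0<h_i\le h(x)$ for $1\le i\le |x|$. *Negative* words and *down-bridges* are defined by reversing these inequalities on the heights. The empty word has all four properties.

Let $\mathcal B^+$ and $\mathcal B^-$ be the sets of nonempty up-bridges and nonempty down-bridges. Each is closed under concatenation. Since $|h(b)|\geq|h_1|$ for a bridge $b$,
$$h(b)\ge\delta\ \text{ on }\mathcal B^+,\qquad h(b)\le-\delta\ \text{ on }\mathcal B^-.\tag{3}$$
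Let $\mathcal I^\pm$ be the set of *irreducible* elements of $\mathcal B^\pm$, those that are not a concatenation of two elements of $\mathcal B^\pm$.

**Lemma 5.** *For either sign and all $z>0$ and $\lambda\in\mathbb R$,*
$$p_{z,\lambda}(\mathcal B^\pm)=\sum_{k\ge1}p_{z,\lambda}(\mathcal I^\pm)^k.\tag{4}$$
*Consequently, $p_{z_\lambda,\lambda}(\mathcal I^\pm)\le1$.*

*Proof.* Cutting an up-bridge at a set of interior times produces up-bridges if and only if each of those times $m$ satisfies
$$h_i\le h_m<h_j\qquad\text{for all }i\le m<j.$$
Cutting at all such times therefore gives the unique factorization into irreducibles. By Lemma 4(ii), the weight of the bridge is the product of the weights of its factors. The same holds for down-bridges with the inequalities on heights reversed. This proves (4).

For $z<z_\lambda$, the left side of (4) is finite by (2), so $p_{z,\lambda}(\mathcal I^\pm)<1$. Let $z\uparrow z_\lambda$ and use monotone convergence. ∎

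**Lemma 6.** *Let $z>0$ and $\pi=p_{z,1/2}$. Then*
$$\chi(z,1/2)\le z^{-1}\exp\big(2\pi(\mathcal B^+)+2\pi(\mathcal B^-)\big).$$

*Proof.* Let $\mathcal P$ be the set of positive words. Cut a nonempty $y\in\mathcal P$ at the last time it attains its maximum height. The first piece is an up-bridge $b_1$. The rest is a negative word whose heights all exceed $-h(b_1)$. If the rest is nonempty, cut it at its last minimum, and continue alternately. We obtain
$$y=b_1\cdots b_k,\qquad b_i\in\mathcal B^+\cup\mathcal B^-,\qquad |h(b_1)|>\dots>|h(b_k)|.$$
The pieces are distinct, and the *set* $\{b_1,\dots,b_k\}$ determines $y$. By Lemma 4(i),
$$\pi(\mathcal P)\le\prod_{b\in\mathcal B^+\cup\mathcal B^-}(1+\pi(b))\le\exp\big(\pi(\mathcal B^+)+\pi(\mathcal B^-)\big).$$

Now cut an arbitrary word at its last minimum, writing $x=sy$. Then $y$ is positive and $\bar s$ has nonnegative heights. So the word $\delta\bar s$, obtained by prefixing the letter $\delta$, is positive. The three parts of Lemma 4 give
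$$\pi(\delta)\pi(x)\le\pi(\delta)\pi(\bar s)\pi(y)=\pi(\delta\bar s)\,\pi(y).$$
The map $x\mapsto(\delta\bar s,y)$ is injective and $\pi(\delta)\ge z$. Summing over $x$ gives $z\chi(z,1/2)\le\pi(\mathcal P)^2$. ∎

*Proof of Theorem 1.* By symmetry it suffices to prove (1) for $\lambda>1/2$. Put
$$z=z_\lambda=z_{1-\lambda},\qquad \pi=p_{z,1/2},\qquad q=e^{-(\lambda-1/2)\delta}<1.$$
By (3) and Lemma 5,
$$\pi(\mathcal I^+)\le q\,p_{z,\lambda}(\mathcal I^+)\le q,\qquad \pi(\mathcal I^-)\le q\,p_{z,1-\lambda}(\mathcal I^-)\le q.$$
So $\pi(\mathcal B^\pm)\le q/(1-q)$ by (4), and Lemma 6 gives (1). In particular, (2) shows that
$$z_\lambda<z_{1/2}\qquad\text{for every }\lambda\ne1/2.\tag{5}$$

Each $\log Z_n(\lambda)$ is convex in $\lambda$ by Hölder's inequality. Thus $f(\lambda)=\log\mu_\lambda$ is a finite convex function on $\mathbb R$, and hence continuous. By (5), its unique minimum is at $1/2$. If $\lambda<\lambda'\le1/2$, then for some $\tau\in(0,1]$,
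$$f(\lambda')\le(1-\tau)f(\lambda)+\tau f(1/2)<f(\lambda).$$
Since $z_\lambda=e^{-f(\lambda)}$, the theorem follows. ∎

## 4. Proof of Theorem 2

**(a) Counting.** By symmetry assume $\lambda>1/2$. Write $p=p_{z_\lambda,\lambda}$ and $\pi=p_{z_\lambda,1/2}$. Let $r_n$ be the $p$-weight of the up-bridges of length $n$, and let $f_n$ be that of the irreducible ones. Unique factorization and Lemma 5 give
$$r_0=1,\qquad r_n=\sum_{k=1}^nf_kr_{n-k}\quad(n\ge1),\qquad\sum_{k\ge1}f_k\le1.\tag{6}$$
By induction, $r_n\le1$ for every $n$. Set $r_n=0$ for $n<0$.

Cut a word $x$ at its last minimum, and cut the remainder at its last maximum. This gives
$$x=s\,b\,t,\tag{7}$$
where $s$ ends at its minimum height, $b$ is an up-bridge, and $t$ is negative. Any piece may be empty. Since $h(s)\le0$ and $h(t)\le0$, we have $p(s)\le\pi(s)$ and $p(t)\le\pi(t)$. By Lemma 4(i),
$$z_\lambda^nZ_n(\lambda)\le\sum_{s,t}\pi(s)\,r_{n-|s|-|t|}\,\pi(t)\le K_\lambda^2.\tag{8}$$
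The lower bound $Z_n(\lambda)\ge\mu_\lambda^n$ was noted in Section 2. Summing over $n$ gives the bounds on $\chi$.

**(b) The two-point function.** This deduction and the next are essentially those of [4]. For every vertex $u$ we have $\sum_v g_z(u,v)\Delta(u,v)^{1/2}=\chi(z,1/2)$. Since $g_z$ is symmetric,
$$\sum_vg_z(o,v)^2=\sum_v\big[g_z(o,v)\Delta(o,v)^{1/2}\big]\big[g_z(v,o)\Delta(v,o)^{1/2}\big]\le\chi(z,1/2)^2,$$
which is finite for $z<z_{1/2}$. The same bound at $z'$ gives $g_{z'}(o,v)\le\chi(z',1/2)$. Every path from $o$ to $v$ has length at least $d(o,v)$, so
$$g_z(o,v)\le(z/z')^{d(o,v)}g_{z'}(o,v)\le\chi(z',1/2)(z/z')^{d(o,v)}.$$
By (5), we may take $z=z_0$.

**(c) Ballisticity.** Put $\theta=|\lambda-1/2|$ and $Y=\operatorname{sgn}(\lambda-\frac12)\log\Delta(o,\omega^+)$. By (5), we can choose $a>0$ with $e^{(\theta+1)a}\mu_{1/2}<\mu_\lambda$. Markov's inequality gives
$$\mathbb P_{\lambda,n}(Y<an)\le e^{\theta an}\,\mathbb E_{\lambda,n}\big[e^{-\theta Y}\big]=e^{\theta an}\frac{Z_n(1/2)}{Z_n(\lambda)}\le e^{-an}$$
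for all sufficiently large $n$.

For each of the finitely many remaining $n$, a constant word with letter $\pm\delta$ shows that $\mathbb P_{\lambda,n}(Y\ge\delta n)>0$. Hence, for sufficiently small $c>0$, we have $\mathbb P_{\lambda,n}(Y\ge cn)\ge1-e^{-cn}$ for every $n$. Finally, $d(o,\omega^+)\ge Y/D$, so replacing $c$ by $c/\max(1,D)$ gives both assertions. ∎

**Remark on the prefactor in (b).** The arXiv version of [4] displays the decay as $g_z(o,v)\le e^{-c\,d(o,v)}$, but its proof gives exactly the bound in (b). That bound implies the displayed form outside a finite ball.

The prefactor cannot be omitted in general. The good weight $w\equiv1$ has $g_z(o,o)>1$. For strictly self-avoiding walk, take $T_3\times K_2$ and replace each $K_2$-edge by seven parallel edges. Then $\mu_0^2\le Z_2(0)=48$, so the endpoints of such an edge have $g_{z_0}\ge7/\sqrt{48}>1$.

## 5. A complement: proof of Theorem 3

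This section is not needed for Theorems 1 and 2. We use the discrete renewal theorem [2, Chapter XIII]: if $f_k\ge0$, $f_1>0$ and (6) holds, then $r_n$ converges. In our case $f_1\ge p(\delta)>0$.

Keep the notation of the proof of Theorem 2(a). Let $W_n(s,t)$ be the $p$-weight of the words of length $n$ whose outer pieces in (7) are $s$ and $t$. As in (8),
$$z_\lambda^nZ_n(\lambda)=\sum_{s,t}W_n(s,t),\qquad W_n(s,t)\le\pi(s)\pi(t).$$
The bound is summable over $(s,t)$. By dominated convergence, it suffices to show that $W_n(s,t)$ converges for each fixed pair that occurs.

Choose $k$ with $k\delta>D(|s|+|t|)$. Let $\mathcal A$ be the set of up-bridges with exactly $k$ irreducible factors, so that $p(\mathcal A)\le1$. The up-bridges with fewer than $2k$ factors have total $p$-weight at most $2k$. Their contribution to $W_n(s,t)$ as middle pieces is therefore summable in $n$, and so tends to $0$.

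Every other up-bridge can be written uniquely as $aca'$, where $a,a'\in\mathcal A$ and $c$ is an arbitrary, possibly empty, up-bridge. By (3) and the choice of $k$, the word $sa$ ends at its maximum height and $a't$ is positive. Thus the word $saca't$ has outer pieces $s$ and $t$, and Lemma 4(ii) shows that its weight is $p(sa)p(c)p(a't)$. Consequently,
$$W_n(s,t)=o(1)+\sum_{a,a'\in\mathcal A}p(sa)\,p(a't)\,r_{n-|sa|-|a't|}.$$
The coefficients $p(sa)p(a't)$ sum to at most $p(s)p(t)$, and $r_n$ is bounded and convergent. Dominated convergence shows that $W_n(s,t)$ converges. Hence $Z_n(\lambda)/\mu_\lambda^n$ converges, and its limit lies in $[1,K_\lambda^2]$ by Theorem 2(a). ∎
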